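\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\BB}{\mathcal B}
\newcommand{\Di}{\mathcal D_{\rm i}}
\newcommand{\De}{\mathcal D_{\rm e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp uniform asymptotics of orthogonal polynomials for weights with arbitrarily many algebraic singularities on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the polynomials of degree $n$ orthogonal on the unit circle with respect to
$$
W(z)=w(z)\prod_{k=1}^m|z-a_k|^{2\beta_k},\qquad |a_k|=1,\quad \beta_k>-1/2,
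$$
when $w$, $m$, $a_k$ and $\beta_k$ may all depend on $n$. Let $B$ bound $\sum|\beta_k|$ plus a norm of $\log w$. Assuming only a local integrability condition on the negative exponents, we prove strong asymptotics in terms of the weighted equilibrium measure, with error $O(B\log B/n)$. This error is attained, so the asymptotics hold uniformly in the number and the positions of the singularities exactly when $B=o(n/\log n)$. Under a weak separation condition we also find explicit formulas in the whole plane. The first result rests on a multiscale discretization of logarithmic potentials, the second on a Riemann--Hilbert analysis.
\end{abstract}

\section{Introduction and statement of the main results}

Throughout, $\T$ is the unit circle, $\D$ is the open unit disc and $\A_\rho=\{\rho<|z|<1/\rho\}$. Normalized arc length on $\T$ is denoted by $\sigma$. Integrals over $\T$, Fourier coefficients $\hat f(j)$ and norms $\|f\|_p$ refer to $\sigma$, and absolutely continuous measures are identified with their densities. For a real measure $\mu$ on $\T$ put
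$$
U^\mu(z)=\int\log|z-t|\,d\mu(t),\qquad G_\mu(z)=\exp\int\log(1-\bar tz)\,d\mu(t)\quad(z\in\D).
$$

For a weight $W$ let $\|P\|_W^2=\int|P|^2W$, and let $\Phi_n$ be the monic orthogonal polynomial of degree $n$. Write $P^*(z)=z^n\overline{P(1/\bar z)}$. The polynomial $\Phi_n^*$ has no zeros in $\overline\D$, is orthogonal to $z,\dots,z^n$, and minimizes $\|P\|_W$ subject to $\deg P\le n$, $P(0)=1$. The Verblunsky coefficients are $\alpha_{n-1}=-\overline{\Phi_n(0)}$; see \cite{Simon}. The restrictions of the Szeg\H{o} function
$$
\exp\Big(\frac12\int\frac{t+z}{t-z}\log W(t)\,d\sigma(t)\Big)
$$
to $|z|<1$ and $|z|>1$ are denoted by $D_{\rm i}$ and $D_{\rm e}$.

Our subject is the weights
\begin{equation}\label{W}
W(z)=w(z)\prod_{k=1}^m|z-a_k|^{2\beta_k},\qquad \log w(z)=\sum_{j\in\mathbb Z}v_jz^j\in\R,
\end{equation}
with distinct $a_k=e^{ix_k}\in\T$ and $\beta_k>-1/2$. For a fixed weight of this form with analytic $w$, Mart\'{\i}nez-Finkelshtein, McLaughlin and Saff \cite{MMS} described $\Phi_n$ in the whole plane. In particular, with certain $\vartheta_k\in\T$,
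\begin{equation}\label{old}
\begin{aligned}
\Phi_n(z)&=\frac{D_{\rm i}(0)}{D_{\rm i}(z)}\Big(\frac1n\sum_k\frac{\beta_k\vartheta_ka_k^{n+1}}{a_k-z}+O(n^{-2})\Big),&&|z|<1,\\
\Phi_n(z)&=z^n\frac{D_{\rm e}(z)}{D_{\rm e}(\infty)}\Big(1+\frac1n\sum_k\frac{a_k\beta_k^2}{a_k-z}+O(n^{-2})\Big),&&|z|>1.
\end{aligned}
\end{equation}

Deift, Its and Krasovsky \cite{DIK} added jumps and complex exponents. Uniformity in the positions was obtained by Claeys and Krasovsky \cite{CK} for $m=2$, and by Fahs \cite{Fahs} for any fixed $m$ and fixed $\beta_k\ge0$. Recent estimates of Toeplitz determinants with approaching singularities are in \cite{BD,CMNN}. For weights that vary with $n$, the theory of \cite{DKMVZ} concerns a fixed analytic external field. Totik's theorem \cite[Theorem 14.4]{Totik} requires equilibrium measures of full support with two-sided bounds on their densities, and Denisov and Yattselev \cite{DY} let the supports converge to a subinterval or to a point.

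Here all the data in \eqref{W} are free, and the support of the equilibrium measure may have any number of gaps, of any sizes. We work in a larger class. Fix $0<\gamma<1/2$, let $B\ge2$, and suppose that
\begin{equation}\label{class}
\begin{gathered}
W={\rm const}\cdot\exp\big(2U^{\nu^+}-2U^{\nu^-}\big),\qquad \nu^\pm\ge0,\qquad \nu^+(\T)+\nu^-(\T)\le B,\\
\nu^-(J)\le\gamma\quad\text{for every arc $J$ of length $1/n$.}
\end{gathered}
\end{equation}
If $L=\sum|jv_j|<\infty$, the weight \eqref{W} corresponds to
$$
\nu^+=\sum_{\beta_k>0}\beta_k\delta_{a_k}+\Big(L-\sum_j|j|v_jz^j\Big)\sigma,\qquad \nu^-=\sum_{\beta_k<0}|\beta_k|\delta_{a_k},
$$
and any $B\ge\max(2,L+\sum|\beta_k|)$ will do. The second line of \eqref{class} is a uniform version of $\beta_k>-1/2$. It is void if no exponent is negative. The class also contains $|q|^2$ for every polynomial $q\not\equiv0$ of degree at most $B$, since a zero off $\T$ contributes a Poisson kernel to $\nu^+$.

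Let $W^\flat$ be obtained from $W$ by replacing $U^{\nu^-}(z)$ with $U^{\nu^-}(e^{-1/n}z)$. Thus $W^\flat=W$ if $\nu^-=0$. The \emph{equilibrium measure} is the unique measure $\mu\ge0$ on $\T$, of mass $n$ and finite energy, such that for a constant $\ell$
\begin{equation}\label{eq}
U^\mu+\tfrac12\log W^\flat\le\ell\ \text{ on }\T,\qquad\text{with equality on }E=\operatorname{supp}\mu .
\end{equation}

\begin{theorem}\label{main}
There is $\xi_0>0$ such that, if $W$ satisfies \eqref{class} and
$$
\xi=\frac{B\log B}{n}\le\xi_0,
$$
then:
\begin{enumerate}
\item[(i)] for $|z|<1$,
$$
\frac{\Phi_n(z)}{\Phi_n^*(z)}=O\Big(\frac{\xi}{1-|z|}\Big),\qquad\text{and in particular}\quad\alpha_{n-1}=O(\xi);
$$
\item[(ii)] on the circle,
$$
\|\Phi_n\|_W=e^{\ell+O(\xi)},\qquad\|\Phi_n^*-G_\mu\|_W^2=O(\xi)\,e^{2\ell};
$$
\item[(iii)] for $|z|>1$,
$$
\Phi_n(z)=z^n\exp\Big(\int\log\Big(1-\frac tz\Big)d\mu(t)+O\Big(\frac{\xi|z|}{|z|-1}\Big)\Big).
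$$
\end{enumerate}
The number $\xi_0$ and the implied constants depend only on $\gamma$.
\end{theorem}

For $B=o(\sqrt n)$ the equilibrium measure can be eliminated.

\begin{corollary}\label{cor}
Under the same assumptions, $\|\Phi_n\|_W=D_{\rm i}(0)\,e^{O(B^2/n)}$ and
$$
\Phi_n(z)=z^n\frac{D_{\rm e}(z)}{D_{\rm e}(\infty)}\exp O\Big(\frac{B^2}{n}\,\frac{|z|}{|z|-1}\Big),\qquad|z|>1 .
$$
\end{corollary}

One might expect Theorem \ref{main} to hold with error $B/n$, and hence for all $B=o(n)$. This is false.

\begin{theorem}\label{sharp}
There are absolute constants $c,\xi_1,B_0>0$ with the following property. Let $B\ge B_0$ and $\xi=B\log B/n\le\xi_1$. Among the weights \eqref{W} with $w=1$, $\beta_k>0$ and $\sum\beta_k\le B$, there is one for which
$$
\big|\log\|\Phi_n\|_W-\ell\big|\ge c\,\xi,
$$
and one for which $|(\Phi_n^*/G_\mu)'(0)|\ge c\,\xi$.

Consequently, the exterior asymptotics in Theorem \ref{main}(iii) hold with error $o(1)$, uniformly over these weights, if and only if $B=o(n/\log n)$. The same is true of $\|\Phi_n\|_W\sim e^\ell$.
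\end{theorem}

\begin{remark}
The weights in Theorem \ref{sharp} have many singularities. We do not decide whether the factor $\log B$ is needed for bounded $m$, or whether it is needed in Theorem \ref{main}(i).
\end{remark}

Next we look for the explicit correction terms. These involve Painlev\'e functions already for two singularities at distance of order $1/n$ \cite{CK}, so we impose some separation. Fix $0<\rho<1$. For a weight \eqref{W} let
$$
\Lambda=\sum_j|jv_j|\rho^{-|j|},\qquad b_k=1+\beta_k,\qquad d_{jk}=|a_j-a_k|\ \ (j\ne k),\qquad d_{kk}=1,
$$
$$
\varepsilon=\frac\Lambda n+\frac1n\max_k\Big(\sum_j\frac{b_j^2}{d_{jk}^2}\Big)^{1/2},\qquad
\varepsilon_1=\frac\Lambda n+\frac1n\max_k\sum_j\frac{b_j}{d_{jk}},\qquad
\eta=\frac1n\sum_kb_k .
$$
Put $\delta_k=\min_jd_{jk}$, $c_0=\frac1{100}\min(1,\log\frac1\rho)$, $r_k=c_0\delta_k$ and $\BB_k=\{e^{ix}:|x-x_k|<r_k\}$. Since $b_k\le n\varepsilon\delta_k$, we have $\eta\le2\pi\varepsilon\le2\pi\varepsilon_1$.

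For small $\varepsilon$ we construct in Section \ref{sec:szego} a function $g$, real numbers $s_k$, local coordinates $\zeta_k$ and non-vanishing holomorphic functions $\lambda_k$ in $\BB_k$. Outside the discs $\BB_k$,
\begin{equation}\label{gexp}
i\big(g(z)-g(\infty)\big)=\frac1n\sum_k\frac{a_k\beta_k^2}{a_k-z}\big(1+O(\varepsilon)\big),
\qquad s_k=O\big(\varepsilon_1\max_j|\beta_j|\big).
\end{equation}
Define
$$
\Di=D_{\rm i}e^{ig},\qquad\De=D_{\rm e}e^{ig},\qquad\omega_k=\vartheta_ka_k^ne^{2is_k},\qquad
\mathcal R_n(z)=\frac1n\sum_k\frac{\beta_k\omega_ka_k}{a_k-z},
$$
and the entire function $H_\beta(\zeta)=\sqrt{\pi/2}\,\zeta^{1/2-\beta}\big(J_{\beta-1/2}(\zeta)+iJ_{\beta+1/2}(\zeta)\big)$.

\begin{theorem}\label{sep}
There is $\varepsilon_0>0$ such that for $\varepsilon\le\varepsilon_0$:
\begin{enumerate}
\item[(i)] $\displaystyle\Phi_n(z)=\frac{\Di(0)}{\Di(z)}\big(\mathcal R_n(z)+O(\varepsilon\eta)\big)$ for $|z|\le\rho$;
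\item[(ii)] $\displaystyle\Phi_n(z)=z^n\frac{\De(z)}{\De(\infty)}\big(1+O(\varepsilon\eta)\big)$ for $|z|\ge1/\rho$.
\end{enumerate}
If $\varepsilon_1\le\varepsilon_0$, then also:
\begin{enumerate}
\item[(iii)] in $\A_\rho$, off the discs $\BB_k$ and the rays from $0$ through the $a_k$,
$$
\Phi_n(z)=z^n\frac{\De(z)}{\De(\infty)}\big(1+O(\varepsilon_1^2)\big)+\frac{\Di(0)}{\Di(z)}\big(\mathcal R_n(z)+O(\varepsilon_1^2)\big);
$$
\item[(iv)] in $\BB_k$,
$$
\Phi_n(z)=\Di(0)\,\lambda_k(z)\Big(\big(\omega_k+O(\varepsilon_1)\big)H_{\beta_k}(\zeta_k)+O(\varepsilon_1)H_{\beta_k}(-\zeta_k)\Big).
$$
\end{enumerate}
The number $\varepsilon_0$ and the implied constants depend only on $\rho$.
\end{theorem}

\begin{remark}
For a fixed weight $\varepsilon_1=O(1/n)$, and by \eqref{gexp} we recover \eqref{old} and the corresponding formula of \cite{MMS} in the annulus. For $m$ points with mutual distances at least of order $1/m$ we have $\varepsilon=O((\Lambda+m\max b_k)/n)$. Parts (i) and (ii) then allow $m\max b_k$ to be a small multiple of $n$. For $m=1$, part (ii) and \eqref{gexp} show that the error $B^2/n$ in Corollary \ref{cor} is attained.
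\end{remark}

Section \ref{sec:eq} contains the approximation result behind Theorem \ref{main}. Placing zeros at quantiles of a measure and moving them off its support is a standard device \cite{Totik}. What makes it work here for irregular measures is a preliminary smoothing on $\log B$ scales, which cancels the discretization error. In Section \ref{sec:szego} we modify the Szeg\H{o} functions, and Section \ref{sec:RH} contains the steepest descent analysis. All the results above are proved in Section \ref{sec:proofs}. The letters $c,C$ denote positive constants that may depend on $\gamma$ or, in connection with Theorem \ref{sep}, on $\rho$.

\section{Equilibrium measure and polynomial approximation}\label{sec:eq}

Put $\theta=B/n$. For a measure $\nu$ on $\T$, let $\nu_s(t)$ be its Poisson integral at $e^{-s}t$. Radial differentiation of the logarithmic kernel gives
\begin{equation}\label{P}
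U^{\nu_s}(t)=U^\nu(e^{-s}t)=U^\nu(t)+\frac12\int_0^s\big(\nu_u(t)-\nu(\T)\big)\,du,\qquad t\in\T,
\end{equation}
whenever $U^{|\nu|}(t)$ is finite.

Existence and uniqueness of $\mu$ are contained in \cite[Theorems I.1.3 and I.3.3]{ST}, with the inequality in \eqref{eq} valid quasi-everywhere. That inequality passes to $\D$ by the Poisson formula, and then to every point of $\T$ by \eqref{P}.

\begin{lemma}\label{lem:eq}
Assume \eqref{class} and $B\le n$.
\begin{enumerate}
\item[(a)] The measure $\mu$ has a density $\mu\le Cn$. Moreover $\|\mu-n\|_1\le2B$ and $\sigma(\T\setminus E)\le\theta$.
\item[(b)] The ratio $\Omega=W/W^\flat$ satisfies $\Omega\ge e^{-\theta}$ and $\|\Omega-1\|_1\le C\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\tau=\nu^-_{1/n}$. The Poisson kernel involved is at most $Cn/(1+n^2|t-a|^2)$, so $\tau\le Cn$ by \eqref{class}. The function $U^{\mu+\nu^+-\tau}$ attains its maximum over $\overline\D$ at each $t\in E$. By \eqref{P},
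$$
\liminf_{s\to0}\mu_s(t)\le n+\nu^+(\T)+\tau(t),\qquad t\in E.
$$
The Poisson integral tends to infinity almost everywhere with respect to the singular part of $\mu$, and to the density $\sigma$-almost everywhere. Hence $\mu$ is absolutely continuous and $\mu\le n+\nu^+(\T)+\tau$. It follows that $\int(n-\mu)_+=\int(\mu-n)_+\le B$, which gives (a).

(b) The lower bound follows from \eqref{P}. Also
$$
\log\Omega(t)\le\int k(t,a)\,d\nu^-(a),\qquad k(t,a)=\log\big(1+(n|t-a|)^{-2}\big).
$$
Let $J$ be the arc of length $1/n$ centered at $t$. By \eqref{class}, the integral over $\T\setminus J$ is bounded. Jensen's inequality and $\nu^-(J)\le\gamma$ give
$$
\exp\int_Jk\,d\nu^--1\le\gamma^{-1}\int_J(e^{\gamma k}-1)\,d\nu^-.
$$
Therefore $\Omega-1\le C\int(e^{\gamma k}-1)\,d\nu^-$. Since $2\gamma<1$, we have $\int(e^{\gamma k}-1)\,d\sigma(t)\le C/n$, and (b) follows.
\end{proof}

In particular $U^\mu$ is continuous in $\C$, and $G_\mu$ is continuous and zero-free in $\overline\D$. If $\mu'\ge0$ has mass $n$, then $U^{\mu'}-U^\mu$ is subharmonic in $\overline\C\setminus E$. The maximum principle gives
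\begin{equation}\label{dom}
U^{\mu'}+\tfrac12\log W^\flat\le\ell'\text{ on }\T\quad\Longrightarrow\quad U^{\mu'}-\ell'\le U^\mu-\ell\text{ in }\C .
\end{equation}

\begin{proposition}\label{approx}
Let $K\ge2$, and let $\mu$ be any density with $0\le\mu\le Kn$, $\int\mu=n$ and $\|\mu-n\|_1\le2B$. Put $d=\lfloor n/(2B)\rfloor$. If $\xi$ is small enough in terms of $K$, there is a polynomial $Q$ of degree at most $n-d$, with $Q(0)=1$, such that $h=Q/G_\mu$ satisfies
$$
\|h\|_\infty\le C,\qquad\|h-1\|_2^2\le C\xi .
$$
Here $C$ depends only on $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: smoothing.} Let $\lambda=|\mu-n|/K$. Then $0\le\lambda\le n$, $\int\lambda\le B$ and $\mu+\lambda\ge n$. Let $y=A/n$, where $A\ge6$ will be chosen in terms of $K$. We may assume that $A\xi\le1$ and $By\le1$.

Let $\Pi$ be the probability measure on $[y,By]$ whose tail $T(u)=\Pi((u,\infty))$ equals $\min(1,y/u)$ for $u<By$. It has an atom of mass $1/B$ at $By$. Define
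$$
\tilde\lambda=\int\lambda_s\,d\Pi(s),\qquad\tilde\mu=\mu+\lambda-\tilde\lambda,\qquad\Delta=\tilde\mu-n .
$$
We have $\lambda_s\le n$ for all $s$, and $\lambda_{By}\le3/y\le n/2$. Consequently
\begin{equation}\label{Delta}
\tilde\mu\ge n-\tilde\lambda\ge\frac n{2B}\ge d,\qquad|\Delta|\le C(\lambda+\tilde\lambda)\le Cn,\qquad\|\Delta\|_2^2\le CnB .
\end{equation}
Let $V=G_{\tilde\mu}/G_\mu$. By \eqref{P}, on $\T$,
\begin{equation}\label{V}
\log|V|=\frac12\int_0^\infty\big(\lambda(\T)-\lambda_u\big)T(u)\,du\le CA\xi-\frac\Gamma2,\qquad\Gamma=\int_0^\infty\lambda_uT(u)\,du\ge0,
\end{equation}
because $\int_0^\infty T(u)\,du=y(1+\log B)$. As $V(0)=1$, we get $\|V-1\|_2^2=\|V\|_2^2-1\le CA\xi$.

\emph{Step 2: discretization.} Let $N=n-d\ge n/2$. The density $N+\Delta=\tilde\mu-d$ is nonnegative, has mass $N$, and has the same function $G_{\tilde\mu}$. Put
$$
M(x)=\frac1{2\pi}\int_0^x\big(N+\Delta(e^{iv})\big)\,dv .
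$$
For $0\le s<1$ let $Q_s(z)=\prod(1-e^{-ix}z)$, the product being over the $N$ jumps $x$ of $\lfloor M(x)-s\rfloor$ in a period. Let $S(u)=u-\lfloor u\rfloor-\frac12$. Integration by parts gives
\begin{equation}\label{Y}
Y_s(z):=\log\frac{Q_s(z)}{G_{\tilde\mu}(z)}=\int_0^{2\pi}\frac{iz}{e^{ix}-z}\,S(M(x)-s)\,dx .
\end{equation}
Let $r=e^{-1/n}$. For $t\in\T$ write
$$
h_s(t):=\frac{Q_s(rt)}{G_\mu(t)}=V(t)\,e^{Y_s(rt)+Z(t)},\qquad Z(t)=\log\frac{G_{\tilde\mu}(rt)}{G_{\tilde\mu}(t)} .
$$
By \eqref{P}, $\Re Z=\frac12\int_0^{1/n}\Delta_u\,du$. Since $Z(0)=0$, \eqref{Delta} yields $\Re Z\le C$ and $\|Z\|_2^2\le C\theta$.

\emph{Step 3: a uniform bound.} Insert $1=(2\pi M'-\Delta)/N$ in \eqref{Y}. Integrate the term with $M'$ by parts, using that $S$ has a bounded periodic primitive. This gives
$$
|Y_s(rt)|\le C+\frac Cn\int\frac{|\Delta(a)|}{|a-rt|}\,d\sigma(a)\le C+\frac Cn\int_{1/n}^2\big(\lambda_u(t)+\tilde\lambda_u(t)\big)\frac{du}u .
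$$
The second inequality holds because, for $u\le2$, the Poisson kernel at $e^{-u}t$ is at least $cu/(u^2+|a-t|^2)$.

Both $\lambda_u$ and $\tilde\lambda_u$ are at most $\min(n,CB/u)$. So the ranges $u\le y$ and $u\ge By$ contribute at most $C\log A$. In the middle range we use $\tilde\lambda_u=\int\lambda_{u+s}\,d\Pi(s)$ and
$$
\int_{s\le v-y}\frac{d\Pi(s)}{v-s}\le\frac2v+\frac{T(v/2)}y\le\frac4v .
$$
These give $\int_y^{By}\tilde\lambda_u\,du/u\le4\int_y^{2By}\lambda_v\,dv/v$. Since $n^{-1}\int_y^{By}\lambda_u\,du/u\le\Gamma/A$, we obtain
$$
|Y_s(rt)|\le C\log A+C_1\Gamma(t)/A,
$$
with $C_1$ independent of $A$. Fix $A=\max(6,2C_1)$. Then \eqref{V} shows that $|h_s|\le C$.

\emph{Step 4: averaging.} Let $e_k=e^{2\pi ikM}$, regarded as a function on $\T$. Since $S(u)=-\sum_{k\ne0}e^{2\pi iku}/(2\pi ik)$, the Fourier series of \eqref{Y} in the variable $s$ is
$$
Y_s(rt)=-\sum_{k\ne0}\frac{e^{-2\pi iks}}k\sum_{j\ge1}\hat e_k(j)\,r^jt^j .
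$$
Differentiating $e_k$, we find $(j-kN)\hat e_k(j)=k\,\widehat{\Delta e_k}(j)$. Moreover
$$
\big|r^j\mathbf 1_{j>0}-r^{kN}\mathbf 1_{k>0}\big|\le\frac{2|j-kN|}{|k|N}.
$$
This is trivial if $|j-kN|\ge|k|N/2$. Otherwise $j$ and $k$ have the same sign, and it follows from the mean value theorem. Put $q=r^Ne_1$, so that $|q|\le e^{-1/2}$. Parseval's identity in both variables gives
$$
\int_0^1\big\|Y_s(r\,\cdot)-\log(1-qe^{-2\pi is})\big\|_2^2\,ds\le\sum_{k\ne0}\frac{4\|\Delta\|_2^2}{k^2N^2}\le C\theta .
$$
Thus $h_s=V(1-qe^{-2\pi is})e^{X_s}$ with $\int_0^1\|X_s\|_2^2\,ds\le C\theta$. As $h_s$ and $V$ are bounded,
$$
|h_s-V(1-qe^{-2\pi is})|\le C|X_s| .
$$
Take $Q(z)=\int_0^1Q_s(rz)\,ds$. Then $|h|\le C$ and $\|h-V\|_2^2\le C\theta$. Step 1 completes the proof.
\end{proof}

\section{Modified Szeg\H{o} and scattering functions}\label{sec:szego}

In this section and the next, $W$ is given by \eqref{W} and $\varepsilon$ is small. We write $z=e^{ix}$. Distances in $x$ are taken modulo $2\pi$, and derivatives of functions of $z$ are taken with respect to $x$. We have
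$$
D_{\rm i}=e^{v_0/2+\sum_{j>0}v_jz^j}\prod_k\Big(1-\frac z{a_k}\Big)^{\beta_k},\qquad
D_{\rm e}=e^{-v_0/2-\sum_{j<0}v_jz^j}\prod_k\Big(1-\frac{a_k}z\Big)^{-\beta_k}.
$$
These formulas continue both functions to $\A_\rho$ cut along the rays through the $a_k$. On $\T$ we have $W=D_{\rm i}/D_{\rm e}$. Let
$$
\phi_k(x)=\frac12\int_{x_k}^x\Big(n+\sum_j\beta_j+\sum_j|j|v_je^{iju}\Big)du .
$$
This function is real on $\R$, and $\phi_k'=\frac n2(1+O(\varepsilon))$ in $\A_\rho$. Near $a_k$ the scattering function $D_{\rm i}D_{\rm e}$ satisfies
\begin{equation}\label{scat}
z^nD_{\rm i}D_{\rm e}=a_k^n\vartheta_k\,e^{\mp i\pi\beta_k}e^{2i\phi_k},\qquad\pm\Re(x-x_k)>0 .
\end{equation}
This defines $\vartheta_k\in\T$, in agreement with \cite{MMS}. For $|\zeta|\ge2|\beta|$, $\zeta\neq0$, put
$$
F_\beta(\zeta)=\zeta\sqrt{1-\beta^2/\zeta^2}+\beta\arcsin(\beta/\zeta)=\zeta+\frac{\beta^2}{2\zeta}+O\Big(\frac{\beta^4}{\zeta^3}\Big).
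$$
It is odd, and $F_\beta'(\zeta)=\sqrt{1-\beta^2/\zeta^2}$.

\begin{proposition}\label{gprop}
For small $\varepsilon$ there exist real numbers $s_k$ and functions $g$, $\zeta_k$, real for real $x$, with the following properties. The function $g$ is holomorphic on the $z$-sphere outside the discs $|x-x_k|\le r_k/8$, and $g(0)=-g(\infty)$. The function $\zeta_k$ is holomorphic for $|x-x_k|<2r_k$, with $\zeta_k(x_k)=0$ and $\zeta_k'=\frac n2(1+O(\varepsilon))$. The estimates \eqref{gexp} hold, and
\begin{equation}\label{match}
\phi_k-s_k+g=F_{\beta_k}(\zeta_k),\qquad r_k/4\le|x-x_k|<2r_k .
\end{equation}
\end{proposition}

\begin{proof}
Consider all $m$-tuples of functions $\zeta_k$, holomorphic for $|x-x_k|<2r_k$ and real on $\R$, with $\zeta_k(x_k)=0$ and $|\zeta_k'-n/2|\le n/4$. They form a convex set, complete in the metric $\max_k\sup|\zeta_k'-\tilde\zeta_k'|$. For such a tuple $|\zeta_k|\ge n|x-x_k|/4$. Hence $p_k=F_{\beta_k}(\zeta_k)-\zeta_k$ is defined for $r_k/8\le|x-x_k|<2r_k$, and
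\begin{equation}\label{pk}
|p_k|+r_k|p_k'|\le C\beta_k^2/(nr_k).
\end{equation}
Set
$$
g=\sum_kg_k,\qquad g_k=\frac1{4\pi i}\oint_{|u-x_k|=r_k/8}p_k(u)\cot\frac{x-u}2\,du .
$$
Then $g$ is real on $\T$ and $g(0)=-g(\infty)$. For $|x-x_j|\ge r_j/4$ we have $|g_j'|\le C\beta_j^2/(n|x-x_j|^2)$. If $x_k$ is the singular point nearest to $x$, then $|x-x_j|\ge d_{jk}/2$ for $j\ne k$. Since $|\beta_j|\le b_j$, it follows that
\begin{equation}\label{gprime}
|g'|\le Cn\varepsilon^2\qquad\text{outside the discs }|x-x_k|<r_k/4 .
\end{equation}

By the residue theorem, $g-p_k$ extends holomorphically to $|x-x_k|<2r_k$. By the maximum principle its derivative is $O(n\varepsilon^2)$ there. Put $s_k=(g-p_k)(x_k)$, and map the given tuple to $(\phi_k+g-p_k-s_k)_k$. The new derivatives are $\frac n2(1+O(\varepsilon))$, so the set is mapped into itself.

For two tuples at distance $\Delta$, the difference of the functions $p_k$ obeys \eqref{pk} with an extra factor $\Delta/n$. Repeating the estimates, we see that the map has Lipschitz constant $O(\varepsilon^2)$. Its fixed point satisfies \eqref{match}.

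Finally, $p_k(u)=\beta_k^2(1+O(\varepsilon))/(n(u-x_k))$ and $\frac12\cot\frac{x-u}2=\frac i2+\frac{ie^{iu}}{z-e^{iu}}$. This gives the first formula in \eqref{gexp}. The second follows by estimating $g-p_k$ on $|x-x_k|=r_k$.
\end{proof}

Note that $\Di/\De=W$ on $\T$ and $\Di(0)\De(\infty)=1$. A point $x$ outside the discs $|x-x_k|<r_k/4$ can be joined to $\R$ by a path of length at most $2|\Im x|$ that avoids them. So \eqref{gprime} gives, at such points of $\A_\rho$,
\begin{equation}\label{decay}
\log|z^n\Di\De|=-2\Im(\phi_k+g)=-n\Im x\,(1+O(\varepsilon)).
\end{equation}
Using the principal branch, define
\begin{equation}\label{lambda}
\lambda_k=e^{i(\phi_k-s_k)}(-i\zeta_k)^{\beta_k}/D_{\rm i}\qquad\text{in }\BB_k\cap\D .
\end{equation}
The quotient $-i\zeta_k/(1-z/a_k)$ is holomorphic and zero-free in $\BB_k$. Hence $\lambda_k$ extends to a holomorphic zero-free function in $\BB_k$.

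\section{Riemann--Hilbert analysis}\label{sec:RH}

We use the characterization of \cite{FIK,BDJ} and the Deift--Zhou method, as in \cite{MMS}. The Bessel model goes back to \cite{Van,MMS}; a local model with a growing parameter appears in a different problem in \cite{BLM}. Only the row vector
$$
\mathbf Y(z)=\Big(\Phi_n(z),\ \frac1{2\pi i}\oint_\T\frac{\Phi_n(t)W(t)}{t^n(t-z)}\,dt\Big)
$$
is needed. Its second entry is $O(z^{-n-1})$ at infinity and $O\big(|z-a_k|^{\min(0,2\beta_k)}\log\frac1{|z-a_k|}\big)$ at $a_k$. Its inner and outer boundary values on $\T$ satisfy
\begin{equation}\label{jump}
\mathbf Y_+=\mathbf Y_-\begin{pmatrix}1&z^{-n}W\\0&1\end{pmatrix}.
\end{equation}

\subsection{Global analysis}

Let
\begin{equation}\label{height}
\varrho(x)=c_0\min_k\big(\delta_k+|\Re x-x_k|\big).
\end{equation}
This is a Lipschitz function, and $r_k/2\le\varrho\le2r_k$ in $\BB_k$. For a parameter $t\in[1/2,1]$ we use the discs $|x-x_k|<tr_k$ and the lens $|\Im x|<t\varrho(x)/4$. The cuts meet the lens only inside the discs. Let $\chi$ be the indicator function of the lens. Outside the discs put
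$$
P_0=\begin{pmatrix}\chi z^n\De&\Di\\1/\Di&0\end{pmatrix}\quad(|z|<1),\qquad
P_0=\begin{pmatrix}z^n\De&0\\\chi/\Di&-z^{-n}/\De\end{pmatrix}\quad(|z|>1).
$$
Then $\det P_0=-1$, and $P_0$ has the jump \eqref{jump} on $\T$. Changing $\chi$ from $0$ to $1$ multiplies $P_0$ on the left by
\begin{equation}\label{tri}
\begin{pmatrix}1&z^n\Di\De\\0&1\end{pmatrix}\quad(|z|<1),\qquad
\begin{pmatrix}1&0\\(z^n\Di\De)^{-1}&1\end{pmatrix}\quad(|z|>1).
\end{equation}
By \eqref{decay}, these matrices are $I+O(e^{-n|\Im x|/2})$.

\subsection{Local analysis}

We need a form of Debye's asymptotics that is uniform in the order. Let $b=1+\beta$ and $\mathbf h(\zeta)=(H_\beta(\zeta),H_\beta(-\zeta))^T$.

\begin{lemma}\label{bessel}
For $\beta>-1/2$, the system
\begin{equation}\label{ode}
\frac{d\psi}{d\zeta}=\begin{pmatrix}i&\beta/\zeta\\\beta/\zeta&-i\end{pmatrix}\psi
\end{equation}
has solutions $\psi_\pm$ in the sectors $|\arg\zeta\mp\pi/2|\le\pi$ such that, for $|\zeta|\ge Cb$ and with absolute constants,
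\begin{equation}\label{debye}
\Psi:=\big(e^{-iF_\beta}\psi_+,\ e^{iF_\beta}\psi_-\big)=I+\frac\beta{2i\zeta}\begin{pmatrix}0&-1\\1&0\end{pmatrix}+O\Big(\frac{b^2}{|\zeta|^2}\Big).
\end{equation}
Moreover $\det(\psi_+,\psi_-)=1$, $\psi_\pm=O(|\zeta|^{-|\beta|})$ at $0$, and for $\pm\Re\zeta>0$,
\begin{equation}\label{conn}
(-i\zeta)^\beta\mathbf h=\psi_-+e^{\mp i\pi\beta}\psi_+,\qquad(i\zeta)^\beta\mathbf h=\psi_++e^{\pm i\pi\beta}\psi_- .
\end{equation}
\end{lemma}

\begin{proof}
The ratio $q$ of the second to the first component of a solution satisfies $q'=-2iq+\beta(1-q^2)/\zeta$. The right side vanishes at $q_0=\beta/(i\zeta(1+F_\beta'))$, and $i+\beta q_0/\zeta=iF_\beta'$. So $q=q_0+p$ is a solution if
$$
p(\zeta)=\int_\zeta^{\zeta+(1+i)\infty}e^{2i(u-\zeta)}\Big(q_0'+\frac\beta u(2q_0p+p^2)\Big)(u)\,du .
$$
For $\Re\zeta\ge0$ let $\|\zeta\|=\Re\zeta+|\Im\zeta|$. This quantity does not decrease along the ray of integration. Also $q_0=O(b/\|\zeta\|)$ and $q_0'=O(b/\|\zeta\|^2)$. Hence, in the region $\|\zeta\|\ge C_2b$, the right side is a contraction on the holomorphic functions with $|p|\le C_1b/\|\zeta\|^2$, for suitable absolute $C_1$ and $C_2$. Then
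$$
\psi_+=\exp\Big(iF_\beta-\int_\zeta^{\zeta+\infty}\frac{\beta p(u)}u\,du\Big)\binom1q
$$
solves \eqref{ode} and has the required asymptotics for $\Re\zeta\ge0$.

The function $\overline{\psi_+(-\bar\zeta)}$ is also a solution, with the same decaying asymptotics on $i\R_+$. Wronskians are constant, so it is the analytic continuation of $\psi_+$. This gives the estimate for $\Re\zeta\le0$. Define $\psi_-$ by interchanging the components of $\psi_+(e^{i\pi}\zeta)$. This operation preserves \eqref{ode}, so we obtain \eqref{debye} and the determinant. The bound at $0$ follows from Gronwall's inequality along rays.

By the recurrences for Bessel functions, $\zeta^\beta\mathbf h$ solves \eqref{ode}. Its components are $e^{\pm i(\zeta-\pi\beta/2)}+o(1)$ as $\zeta\to+\infty$. Together with the symmetry $\zeta\mapsto-\zeta$, this gives
$$
(\pm\zeta)^\beta\mathbf h=e^{\mp i\pi\beta/2}\psi_++e^{\pm i\pi\beta/2}\psi_-,\qquad\pm\Re\zeta>0,
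$$
which is \eqref{conn}.
\end{proof}

Fix $k$, and write $\beta=\beta_k$, $\zeta=\zeta_k$, $\omega=\omega_k$, $\phi=\phi_k-s_k$ and $T_k=\operatorname{diag}(\omega,1)$. Since $\Re\zeta'>0$, the numbers $\Im\zeta$ and $\Im x$ have the same sign. In $\BB_k$ define
$$
P_k=\begin{cases}
T_k\big(\lambda_k\mathbf h(\zeta),\ \bar\omega D_{\rm i}e^{-i\phi}\psi_+(\zeta)\big),&|z|<1,\\[2pt]
T_k\big(\lambda_k\mathbf h(\zeta),\ -z^{-n}D_{\rm e}^{-1}e^{i\phi}\psi_-(\zeta)\big),&|z|>1.
\end{cases}
$$
By \eqref{scat}, the continuation of \eqref{lambda} to $|z|>1$ is $\bar\omega z^nD_{\rm e}e^{-i\phi}(i\zeta)^\beta$. So \eqref{conn} gives $\det P_k=-1$ and, on $\T$,
$$
\lambda_k\mathbf h=\bar\omega z^nD_{\rm e}e^{-i\phi}\psi_++D_{\rm i}^{-1}e^{i\phi}\psi_- .
$$
Multiplying this by $z^{-n}W=z^{-n}D_{\rm i}/D_{\rm e}$ shows that $P_k$ has the jump \eqref{jump}. The first column of $P_k$ is holomorphic, and the second is $O(|z-a_k|^{\min(0,2\beta)})$ at $a_k$.

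Now let $r_k/2\le|x-x_k|\le r_k$ and $\pm\Re\zeta>0$. By \eqref{match} and \eqref{conn}, the matrix $P_k$ is the product of $T_k\Psi T_k^{-1}$, a triangular matrix, and $P_0$ with $\chi=0$. The triangular matrix is \eqref{tri} with $\omega e^{\mp i\pi\beta}e^{2iF_\beta(\zeta)}$ in place of $z^n\Di\De$. These two quantities have the same modulus. In the lens they are equal by \eqref{scat}, since $\Re\zeta$ and $\Re(x-x_k)$ have the same sign there. Outside the lens the triangular matrix is $I+O(e^{-cnr_k})$. Using \eqref{debye} and $2i\zeta=n\log(z/a_k)(1+O(\varepsilon))$, we conclude that
\begin{equation}\label{PP}
P_kP_0^{-1}=I+J_k+O\Big(\frac{\varepsilon b_k}{nr_k}\Big),\qquad
J_k=\frac{\beta_k}{n\log(z/a_k)}\begin{pmatrix}0&-\omega_k\\\bar\omega_k&0\end{pmatrix}.
\end{equation}

\subsection{Final transformation}

Let $P=P_k$ in the disc $|x-x_k|<tr_k$ and $P=P_0$ outside these discs. Put
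$$
R=\De(\infty)\,\mathbf YP^{-1}.
$$
This row vector has no jump on $\T$. It is $o(|z-a_k|^{-1})$ at $a_k$, so these singularities are removable. Hence $R$ is bounded, $R(\infty)=(1,0)$, and $R$ is holomorphic off the contour $\Sigma$ formed by the circles and by the part of the lens boundary outside them. Orient the circles clockwise. On $\Sigma$ we have $R_+=R_-J$ with $J=P_-P_+^{-1}$, so
\begin{equation}\label{R}
R(z)=(1,0)+\frac1{2\pi i}\int_\Sigma\frac{R_-(u)(J(u)-I)}{u-z}\,du .
\end{equation}

Let $\Sigma_k$ consist of the $k$th circle and of those points of $\Sigma$ on the lens boundary at which the minimum in \eqref{height} is attained at $k$. Set $J_k=0$ off the $k$th circle. By \eqref{tri}, \eqref{PP} and $b_k\le n\varepsilon\delta_k$,
\begin{equation}\label{Jest}
|J-I|\le C\varepsilon,\qquad\int_{\Sigma_k}|J-I|\,|du|\le\frac{Cb_k}n,\qquad\int_{\Sigma_k}|J-I-J_k|\,|du|\le\frac{C\varepsilon b_k}n .
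\end{equation}
For $z$ outside the discs, the residue theorem gives
\begin{equation}\label{res}
\sum_k\frac1{2\pi i}\int_\Sigma\frac{(1,0)J_k(u)}{u-z}\,du=\big(0,\mathcal R_n(z)\big).
\end{equation}

\begin{proposition}\label{Rprop}
\begin{enumerate}
\item[(a)] If $\varepsilon$ is small, then $R=(1,\mathcal R_n)+O(\varepsilon\eta)$ outside $\A_\rho$.
\item[(b)] If $\varepsilon_1$ is small, then $R=(1,0)+O(\varepsilon_1)$ for all $z$ and $t$. For each $z\notin\bigcup\BB_k$ there is $t$ such that $R(z)=(1,\mathcal R_n(z))+O(\varepsilon_1^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We use David's theorem \cite{David}: if a rectifiable curve has length at most $C_0r$ in every disc of radius $r$, then the Cauchy singular integral is bounded in $L^2$ of the curve, with norm depending only on $C_0$.

The contour $\Sigma$ is a finite connected graph, so it is traced by a curve that runs twice along each edge. In the $x$-plane it consists of parts of two Lipschitz graphs and of circles, centered on $\R$, whose doubles bound disjoint discs. So $C_0$ depends only on $\rho$. Take boundary values in \eqref{R} and use \eqref{Jest}. For small $\varepsilon$ this gives
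$$
\|R_--(1,0)\|_{L^2(\Sigma)}\le C\|J-I\|_{L^2(\Sigma)}\le C\sqrt{\varepsilon\eta}.
$$
The distance from $\Sigma$ to $\C\setminus\A_\rho$ is at least $c$. So (a) follows from \eqref{R}--\eqref{res} and the Cauchy--Schwarz inequality.

(b) Given $z=e^{ix}\in\A_\rho$, choose $t$ so that the distance from $x$ to $\Sigma$, in the $x$-plane, is at least $c\varrho(x)$. This is possible for small $c$. Indeed, the lens excludes an interval of values of $t$ of length $O(c)$, and so does the only circle that can come this close.

At every $u\in\Sigma_k$ we have $\delta_k+|u-a_k|\le C\varrho$. Since $\varrho$ is Lipschitz, it follows that
$$
|u-z|\ge c\,(\delta_k+|z-a_k|),\qquad u\in\Sigma_k .
$$
For $z\notin\A_\rho$ this holds for every $t$. Comparing $z$ with the nearest singular point, we get
$$
\sum_k\frac{b_k}{n(\delta_k+|z-a_k|)}\le C\varepsilon_1 .
$$

By \eqref{tri} and \eqref{PP}, a change of $t$ multiplies $R$ by $I+O(\varepsilon)$. So $\mathfrak M=\sup_{z,t}|R-(1,0)|$ is finite, and \eqref{R} and \eqref{Jest} give $\mathfrak M\le C\varepsilon_1(1+\mathfrak M)$. Hence $\mathfrak M=O(\varepsilon_1)$. Inserting this in \eqref{R}, with the chosen $t$, and using \eqref{Jest} and \eqref{res} gives the last assertion.
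\end{proof}

\section{Asymptotic analysis}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Multiply $W$ by a constant so that $\ell=0$. Put $G=G_\mu$, $E^c=\T\setminus E$ and
$$
f=\Phi_n^*/G,\qquad\omega=|G|^2W^\flat .
$$
Then $f$ is continuous and zero-free in $\overline\D$, and $f(0)=1$. Also $\omega\le1$, with equality on $E$. Let $Q$, $h$ and $d$ be given by Proposition \ref{approx}, which applies by Lemma \ref{lem:eq}.

\emph{Step 1: the norm.} By the extremal property of $\Phi_n^*$ and Lemma \ref{lem:eq}(b),
\begin{equation}\label{up}
e^{-\theta}\int|f|^2\omega\le\int|f|^2\omega\Omega=\|\Phi_n\|_W^2\le\int|h|^2\Omega\le1+C\xi .
\end{equation}
Let $\Theta(x)=x^2-1-2\log x\ge(x-1)^2$. Since $\int\log|f|=0$,
\begin{equation}\label{En}
\mathcal E:=\int_E\Theta(|f|)+\int_{E^c}\big(|f|^2\omega+2\log^-|f|\big)=\int|f|^2\omega-\sigma(E)+2\int_{E^c}\log^+|f| .
\end{equation}

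We bound $f$ in terms of $\mathcal E$. Let $F$ be the product of $\Phi_n^*$ and the interior Szeg\H{o} function of $W^\flat$. Then $|F|^2=|f|^2\omega$ on $\T$, and so $\int(|F|-2)_+^2\le\mathcal E$. Let $r=e^{-1/n}$ and $t\in E$. Since $\Phi_n^*$ has no zeros in $\D$, we have $|\Phi_n^*(t)|\le e|\Phi_n^*(rt)|$. By \eqref{P} and $\nu^-_{1/n}\le Cn$, the Szeg\H{o} factor satisfies the same inequality with a constant $C$. The Poisson kernel at $rt$ has $L^2$ norm $O(\sqrt n)$. Therefore
$$
|f(t)|=|F(t)|\le C|F(rt)|\le C\big(1+\sqrt{n\mathcal E}\big).
$$
The function $\log|\Phi_n^*|-U^\mu$ is subharmonic in $\overline\C\setminus E$, so this bound for $|f|$ holds on all of $\T$. Now \eqref{up}, \eqref{En} and $\sigma(E^c)\le\theta$ give
$$
n\mathcal E\le CB\log B+B\log(1+n\mathcal E).
$$
Hence $n\mathcal E\le CB\log B$ and $\int_{E^c}\log^+|f|\le C\xi$. By \eqref{En} again, $\int|f|^2\omega\ge1-C\xi$. Together with \eqref{up}, this proves $\|\Phi_n\|_W=1+O(\xi)$. Since $\Omega\ge e^{-\theta}$, it also gives the first of the estimates
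\begin{equation}\label{ent}
\int|f|^2\omega\,|\Omega-1|\le C\xi,\qquad\int\min\big(\log^2|f|,\,\big|\log|f|\big|\big)\le C\xi .
\end{equation}
The second follows from the bounds for $\mathcal E$ and $\int_{E^c}\log^+|f|$.

\emph{Step 2: linearization.} Write $f=f_1/f_2$, where $f_1$ and $f_2$ are the outer functions, positive at $0$, with moduli $\min(1,|f|)$ and $\min(1,1/|f|)$. Since $f_i(0)\ge1+\int\log|f_i|$, we obtain from \eqref{ent}
$$
\|f_i-1\|_2^2=\int|f_i|^2+1-2f_i(0)\le\int\Theta(|f_i|)\le C\xi .
$$
Put $u=f_1-f_2$. Then $|u|\le2$, $u(0)=0$ and $\|u\|_2^2\le C\xi$.

Let $X$ be the union of $E^c$ and the set where $|f_1-1|+|f_2-1|>1/2$. Then $\sigma(X)\le C\xi$, and $\int_X|f|^2\omega\le C\xi$ by the bound for $\mathcal E$. Off $X$ we have $\omega=1$, the functions $f$ and $1/f$ are bounded, and
$$
f=1+u/f_2=1+u+O\big(|f_1-1|^2+|f_2-1|^2\big).
$$
With \eqref{ent} and Lemma \ref{lem:eq}(b), these facts give $\int|f-1|^2\omega\Omega\le C\xi$, which completes the proof of (ii). They also give
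\begin{equation}\label{lin}
f\omega\Omega\simeq1+u,\qquad\bar f/f\simeq1+\bar u-u,
\end{equation}
where $\simeq$ means that the difference has $L^1$ norm $O(\xi)$. As $h$ is bounded and $\|u(h-1)\|_1\le C\xi$, we deduce
\begin{equation}\label{lin2}
\bar hf\omega\Omega\simeq\bar h+u,\qquad\bar f/f-\bar h\bar f\omega\Omega+\bar h(1+u)\simeq1 .
\end{equation}

\emph{Step 3: orthogonality.} For $1\le j\le d$, the polynomial $z^jQ$ is orthogonal to $\Phi_n^*$. That is, $\int\bar z^j\bar hf\omega\Omega=0$. By \eqref{lin2}, $\hat u(j)=O(\xi)$.

Next let $b=\Phi_n/\Phi_n^*$. On $\T$ we have $b=\mathfrak s\bar f/f$, where $\mathfrak s=z^n\bar G/G$. The function $\mathfrak s\bar h=Q^*/G$ is holomorphic in $\D$, with a zero of order at least $d$ at the origin. For $0\le j<d$ it follows that
$$
\int\bar z^j\mathfrak s\bar h(1+u)=0,\qquad\int\bar z^j\mathfrak s\bar h\bar f\omega\Omega=\int z^{-j}Q^*\,\overline{\Phi_n^*}\,W=0 .
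$$
By \eqref{lin2}, $\hat b(j)=\hat{\mathfrak s}(j)+O(\xi)$. Since $\frac d{dx}\mathfrak s(e^{ix})=i\mu\mathfrak s$, we have
$$
(n-j)|\hat{\mathfrak s}(j)|\le\|\mu-n\|_1\le2B .
$$
Thus $\hat b(j)=O(\xi)$ for $0\le j<d$.

\emph{Step 4: pointwise bounds.} Each of $u$ and $b$ is bounded by $2$ in $\D$. Its Taylor polynomial of degree $d-1$ is bounded by $C\xi\min(d,(1-|z|)^{-1})$. As $\xi d\ge c$, the remainder is bounded by $C\xi d$. By the Schwarz lemma it is then bounded by $C\xi d|z|^d$. Therefore
$$
|u(z)|+|b(z)|\le C\kappa,\qquad\kappa=\frac\xi{1-|z|}.
$$
This proves (i).

We also have $|f_2(z)-1|\le C\sqrt\kappa$. So $f=1+u/f_2$ gives $\log f=O(\kappa)$ in the disc where $\kappa\le c$. Elsewhere, split $\log|f|$ on $\T$ into the parts where its modulus is at most $1$ and greater than $1$. The Schwarz formula and \eqref{ent} give $|\log f(z)|\le C(\sqrt\kappa+\kappa)\le C\kappa$. Reflection in $\T$ yields (iii).
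\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Keep the normalization $\ell=0$. The function $v=-\frac12\log\omega$ is nonnegative and vanishes on $E$. Up to a constant it is the potential of a measure of total variation at most $3B$. Hence $|\hat v(j)|\le\min(\|v\|_1,\,3B/(2|j|))$, and
$$
\|v\|_1^2\le\theta\|v\|_2^2\le C\theta\big(\|v\|_1^2+B\|v\|_1\big).
$$
Thus $\|v\|_1\le CB\theta$. By Lemma \ref{lem:eq}(b), the function $\log|GD_{\rm i}|=-v+\frac12\log\Omega$ has $L^1$ norm $O(B^2/n)$. So $\log(GD_{\rm i})(z)=O\big(B^2/(n(1-|z|))\big)$ in $\D$. It remains to apply Theorem \ref{main}, noting that $\xi\le B^2/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We construct two weights whose orthogonal polynomials differ by $O(\theta)$, while their equilibrium data differ by at least $c\xi$. Throughout, $B$ is large, $\xi$ is small and $z=e^{ix}$ with $|x|\le\pi$.

\emph{Step 1: the weights.} Let $I=\{|x|\le\theta\}$. Choose $N$ so that $\mu_1=N\mathbf 1_{\T\setminus I}$ has mass $n$, and let $\lambda=N\mathbf 1_I$. Then $\lambda$ has mass at most $B$. Put $G_1=G_{\mu_1}$ and
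$$
W_1=e^{2U^\lambda}=|G_1|^{-2}.
$$
This weight has equilibrium measure $\mu_1$ and constant $\ell_1=0$. Let $f_1=\Phi_n^*(W_1;\cdot)/G_1$. By Theorem \ref{main}(ii), $\int_I(1+|f_1|^2)\le C\xi$.

Fix a smooth $\psi_0$ with $\mathbf 1_{[-1,1]}\le\psi_0\le\mathbf 1_{[-2,2]}$. For $K=\lceil\log B\rceil$ and $0\le s\le1$ let
$$
\psi=\frac{\log B}{10}\sum_{j=0}^{K-1}\psi_0\Big(\sqrt B\Big(\frac x\theta-\frac{j+s}{4K}\Big)\Big).
$$
The summands have disjoint supports in $|x|\le\theta/2$, so $e^{2\psi}\le B^{1/5}$. A given point lies in $\operatorname{supp}\psi$ for a set of $s$ of measure $O(KB^{-1/2})$. We can therefore choose $s$ so that
\begin{equation}\label{small}
\int(1+|f_1|^2)(e^{2\psi}-1)\le C\xi KB^{-3/10}\le\theta B^{-1/4}.
\end{equation}

Set $W_2=W_1e^{2\psi}$. We have $\psi=\hat\psi(0)+U^\kappa$, where $\kappa=-2\sum|j|\hat\psi(j)z^j$ has mean zero. Moreover
$$
|\kappa|\le CK\sqrt B\log B/\theta\le n,
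$$
and by \eqref{P} we have $\kappa\ge0$ wherever $\psi=0$. Thus $\lambda+\kappa\ge0$, and $W_2$ satisfies \eqref{class} with $\nu^+=\lambda+\kappa$ and $\nu^-=0$. Let $\mu_2$ and $\ell_2$ be its equilibrium measure and constant, and put $G_2=G_{\mu_2}$.

\emph{Step 2: the polynomials are close.} Let $f_2=\Phi_n^*(W_2;\cdot)/G_1$, and let $A_i$ be the squared norm of the monic orthogonal polynomial for $W_i$. Then $A_1=\|f_1\|_2^2\ge1$. Orthogonality for $W_1$, extremality for $W_2$ and \eqref{small} give
$$
\|f_2-f_1\|_2^2+\int|f_2|^2(e^{2\psi}-1)=A_2-A_1\le\theta B^{-1/4}.
$$
Take $h$ from Proposition \ref{approx} for $\mu_1$. Then $\int\bar z\bar hf_1=0=\int\bar z\bar hf_2e^{2\psi}$, so
$$
(f_2-f_1)'(0)=\int\bar z(1-\bar h)(f_2-f_1)-\int\bar z\bar hf_2(e^{2\psi}-1).
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{close}
\log(A_2/A_1)=O(\theta),\qquad f_2'(0)-f_1'(0)=O(\theta).
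\end{equation}

\emph{Step 3: the equilibrium data are not close.} Let $v=\ell_2-U^{\mu_2}+U^{\mu_1}$. Then $v\ge\psi$ on $\T$, hence $v\ge0$ in $\overline\C$, and $v(0)=\ell_2$. The function $v$ is superharmonic in $\overline\C\setminus\operatorname{supp}\mu_1$.

The M\"obius map $\zeta=\tan(x/2)/\tan(\theta/2)$ takes this domain onto the plane slit along $(-\infty,-1]$ and $[1,\infty)$. It takes $z=0$ to $i\cot(\theta/2)$. For a pole $p\in[-\frac12,\frac12]$, the Green function of the slit plane is at most $C+\log^+(1/|\zeta-p|)$. By Harnack's inequality in the upper half-plane, it is at least $c\theta$ at $i\cot(\theta/2)$.

In the $\zeta$-plane, $\psi=\frac1{10}\log B$ on $K$ intervals in $[-\frac12,\frac12]$, of length comparable to $B^{-1/2}$ and with spacing comparable to $1/K$. Let $\mathcal G$ be the Green potential of normalized length on their union. Then $\mathcal G\le C(1+K^{-1}\log B)\le C$. By the minimum principle $v\ge c\,\mathcal G\log B$. At $z=0$ this gives
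\begin{equation}\label{far1}
\ell_2\ge c\,\theta\log B=c\,\xi .
\end{equation}

Next we show that $v$ is concentrated near $x=0$. Let $p=C_2\log B/B\le1$ and $\mu'=\mu_1+p(\lambda-\lambda_\theta)\ge0$. By \eqref{P},
$$
U^{\mu'}=U^{\mu_1}+\ell'-\tilde v\ \text{ on }\T,\qquad\tilde v=\frac p2\int_0^\theta\lambda_u\,du,
$$
with a constant $\ell'$. For $|x|\le\theta/2$ and $u\le\theta$ we have $\lambda_u\ge cn$. So $\tilde v\ge\psi$ if $C_2$ is a large absolute constant, and \eqref{dom} gives $v\le\tilde v$. For $|x|\ge1$ we have $\lambda_u\le CBu$, hence $v\le C\theta\xi$ there. Since $v\ge0$ and $\int v=\ell_2$,
\begin{equation}\label{far2}
-\tfrac12\Re\big(G_2'(0)-G_1'(0)\big)=\int v\cos x\ge\ell_2\cos1-C\theta\xi\ge c\,\xi .
\end{equation}

For large $B$, \eqref{close}--\eqref{far2} show that the values of $\log\|\Phi_n\|_W-\ell$ for $W_1$ and $W_2$ differ by at least $c\xi$. The same holds for $(\Phi_n^*/G_\mu)'(0)$. So each of these quantities has modulus at least $c\xi/2$ for one of the two weights.

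\emph{Step 4: finitely many singularities.} Both quantities are unchanged when $W$ is multiplied by a constant. So let $W=e^{2U^\nu}$ be either weight; here $\nu\ge0$ has a bounded density. Keep $n$ fixed, and let $\nu^{(m)}$ be finitely supported positive measures of the same mass that converge weakly to $\nu$.

Comparing Fourier coefficients shows that $U^{\nu^{(m)}}\to U^\nu$ in $L^2$. The logarithmic kernel is upper semicontinuous and $U^\nu$ is continuous, so $U^{\nu^{(m)}}\le U^\nu+o(1)$ uniformly on $\T$. Hence the weights converge in $L^1$. The orthogonal polynomials and their norms then converge too.

For the equilibrium data, \eqref{dom} gives $U^\mu-\ell-o(1)\le U^{\mu^{(m)}}-\ell^{(m)}$. Evaluating at $0$, and integrating \eqref{eq} over $\T$, we get $0\le\ell^{(m)}\le\ell+o(1)$. By Lemma \ref{lem:eq}, along subsequences the $\ell^{(m)}$ converge and the $U^{\mu^{(m)}}$ converge uniformly on $\overline\D$. Any limit pair $(\mu',\ell')$ satisfies $U^{\mu'}+U^\nu\le\ell'$ on $\T$. A second application of \eqref{dom} shows that $U^{\mu'}-\ell'=U^\mu-\ell$ in $\D$. So $\ell^{(m)}\to\ell$ and $G_{\mu^{(m)}}\to G_\mu$ in $\D$, and the lower bounds persist for large $m$.

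For the last assertion, note that $\xi\to0$ exactly when $B=o(n/\log n)$. Sufficiency is therefore Theorem \ref{main}. If $\xi$ stays away from $0$ along a subsequence, decrease $B$ until $\xi$ is a small positive constant, and apply the first part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
We have $\Phi_n=\Di(0)(R_1P_{11}+R_2P_{21})$ and $\Di(0)=1/\De(\infty)$. Outside $\A_\rho$ we have $P=P_0$ and $\chi=0$, so (i) and (ii) follow from Proposition \ref{Rprop}(a).

For (iii), choose $t$ as in Proposition \ref{Rprop}(b). If $z$ lies in the lens, the formula is immediate. Otherwise one of the two terms is absent from $P_0$. By \eqref{decay}, the ratio of the absent prefactor to the other one is $O(e^{-cn\varrho})=O(e^{-c/\varepsilon})$. That term is therefore absorbed by the error $O(\varepsilon_1^2)$.

For (iv), take $t=1$. The first column of $P$ in $\BB_k$ is $\lambda_k\,(\omega_kH_{\beta_k}(\zeta_k),H_{\beta_k}(-\zeta_k))^T$, and $R=(1,0)+O(\varepsilon_1)$.
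\end{proof}

\end{document}
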